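\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Fcd}{\mathfrak{F}cd}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FH}{\mathfrak{F}H}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\uE}{\underline{\mathrm{E}}}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem \ref{thm:counterexample}}
\newtheorem*{ThmB}{Theorem \ref{thm:bounded}}
\newtheorem*{CorC}{Corollary \ref{cor:rings}}

\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Question}[Lemma]{Question}
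\newtheorem{Remark}[Lemma]{Remark}

\title[The Gorenstein and $\mathfrak{F}$-cohomological dimensions can differ]{The Gorenstein and \texorpdfstring{$\mathfrak{F}$}{F}-cohomological dimensions can differ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20J05, 18G25, 20F55}
\keywords{$\mathfrak{F}$-cohomological dimension, Gorenstein cohomological dimension, Coxeter group}

\begin{document}

\begin{abstract}
A theorem of St.~John-Green asserts that the $\FF$-cohomological dimension of a group, when finite, agrees with its Gorenstein cohomological dimension. We show that this is false as stated. Over $\ZZ$, and over every non-zero commutative ring not containing $\QQ$, there is a countable group for which these dimensions are $3$ and $2$ respectively. We also give a short direct proof that the equality does hold when chains of finite $p$-subgroups have uniformly bounded length, where $p$ ranges over the primes not invertible in the coefficient ring.
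\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

In what follows $G$ is a discrete group and $R$ is a non-zero commutative ring. All cohomological dimensions are taken over $R$.

Write $\FF$ for the family of finite subgroups of $G$, and put $\Delta=\coprod_{H\in\FF}G/H$. An exact sequence of $RG$-modules is \emph{$\FF$-split} if it splits over every finite subgroup. The \emph{$\FF$-projective} modules are the direct summands of the modules $M\otimes_R R\Delta$. Nucinkis \cite{Nucinkis} defined the $\FF$-cohomology $\FH^*(G,-)$ by means of $\FF$-split $\FF$-projective resolutions of $R$. The least length of such a resolution is the \emph{$\FF$-cohomological dimension} $\Fcd G$.

The \emph{Gorenstein cohomological dimension} $\Gcd G$ is the least length of a resolution of $R$ by Gorenstein projective modules, whose definition is recalled in Section \ref{subsection:Gorenstein}. One always has $\Gcd G\le\Fcd G$. If $R=\ZZ$ and $G$ is virtually torsion-free, then both invariants equal $\vcd G$, by work of Mart\'inez-P\'erez--Nucinkis \cite{MPN} and Bahlekeh--Dembegioti--Talelli \cite{BDT}. The main theorem of St.~John-Green's paper \cite[Theorem 3.11]{SJG} states that, for all $G$ and $R$,
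\begin{equation}\label{eq:claim}
\Fcd G<\infty\quad\Longrightarrow\quad\Fcd G=\Gcd G.\tag{$\star$}
\end{equation}

This note began as an attempt to find a simpler proof of \eqref{eq:claim}. There can be no proof at full strength, because the statement is false, already for $R=\ZZ$.

\begin{ThmA}
Suppose that the prime $p$ is not invertible in $R$. Then there is a countable group $G$, admitting a $3$-dimensional classifying space for proper actions, with
\[ \Gcd G=2\qquad\text{and}\qquad\Fcd G=3. \]
\end{ThmA}

The group is a semidirect product $W\rtimes Q$, where $Q$ is the Pr\"ufer $p$-group and $W$ is the right-angled Coxeter group of a $2$-complex $L$ on which $Q$ acts. Coxeter groups were used to separate notions of dimension by Bestvina \cite{Bestvina} and by Brady--Leary--Nucinkis \cite{BLN}. The closest precedent is the work of Leary and Petrosyan \cite{LP}, who used such semidirect products, with $Q$ and $L$ finite, to separate the virtual and Bredon cohomological dimensions. Our passage from $L$ to $G$ adapts theirs. The new ingredients are the complex $L$ and the calculation in Lemma \ref{lemma:L}. Remark \ref{remark:gap} identifies the step of \cite{SJG} which fails.

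In Section \ref{section:bounded} we prove \eqref{eq:claim} under a restriction on the torsion.

\begin{ThmB}
Suppose there is an integer $m\ge1$ such that $G$ has no subgroup of order $p^m$ for any prime $p$ which is not invertible in $R$. If $\Fcd G<\infty$ then $\Fcd G=\Gcd G$.
\end{ThmB}

This covers every group with a bound on the orders of its finite subgroups, or on the lengths of chains of them. The proof modifies a single cocycle in the top degree. It needs neither complete $\FF$-cohomology nor the long exact sequences constructed in \cite{SJG}. The idea of restricting to fixed point sets and treating the remainder as a transfer comes from Smith theory. A similar induction on stabilisers is used for Bredon cohomology by Degrijse and Mart\'inez-P\'erez \cite[\S2]{DMP}. Under a bound on the lengths of finite subgroups, Degrijse \cite[Theorem A]{Degrijse} has shown that $\Fcd G$ equals the Mackey cohomological dimension.

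Together the two theorems determine the rings over which \eqref{eq:claim} is true.

\begin{CorC}
The implication \eqref{eq:claim} holds for all groups $G$ if and only if $R$ contains $\QQ$.
\end{CorC}

\section{Preliminaries}\label{section:preliminaries}

We use standard facts on ordinary and Tate cohomology \cite{Brown} and on $G$-CW-complexes \cite{Luck}.

\subsection{Equivariant Cochains}

For a $G$-CW-complex $X$, let $C_*(X)$ be the cellular chain complex over $R$. Cells are oriented equivariantly, so that $C_i(X)$ is the permutation module on the $i$-cells. For an $RG$-module $M$ put
\[ C^*_G(X,M)=\Hom_{RG}(C_*(X),M), \]
and denote the cohomology of this complex by $H^*_G(X,M)$. A cochain amounts to a choice of an element of $M^{G_x}$ for one cell $x$ in each orbit. The groups $H^*_G(X,M)$ are $G$-homotopy invariants, and in particular are unchanged by subdivision. For a $G$-subcomplex $A$, the cochains vanishing on $A$ give relative groups $H^*_G(X,A;M)$, which fit into the usual long exact sequence.

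A $G$-set or $G$-CW-complex is \emph{proper} if its stabilisers are finite. A \emph{model for $\uE G$}, the classifying space for proper actions, is a proper $G$-CW-complex $X$ such that $X^H$ is contractible for all finite $H\le G$. Models always exist, and every proper $G$-CW-complex admits a cellular $G$-map to any of them.

\subsection{\texorpdfstring{$\FF$}{F}-Cohomology}

Call an $RG$-module $M$ \emph{Tate acyclic} if $\widehat H^*(H,M)=0$ for all finite $H\le G$. Projective $RG$-modules are Tate acyclic, since on restriction to $H$ they are summands of modules induced from the trivial group.

\begin{Lemma}\label{lemma:model}
Let $X$ be a model for $\uE G$. Then $C_*(X)$ is an $\FF$-split $\FF$-projective resolution of $R$, so that $\FH^*(G,M)\cong H^*_G(X,M)$. If $M$ is Tate acyclic, these groups are also isomorphic to $H^*(G,M)$.
\end{Lemma}
\begin{proof}
By the equivariant Whitehead theorem, $X$ is $H$-contractible for each finite $H$, so the augmented chain complex is $\FF$-split. A proper $G$-set $Y$ admits a $G$-map $\alpha\colon Y\to\Delta$, and $y\mapsto y\otimes\alpha(y)$ embeds $RY$ as a summand of $RY\otimes_R R\Delta$. Thus each $C_i(X)$ is $\FF$-projective. If $M$ is Tate acyclic, Shapiro's lemma gives $\Ext^j_{RG}(C_i(X),M)=0$ for $j>0$, so $C_*(X)$ also computes $\Ext^*_{RG}(R,M)$.
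\end{proof}

\begin{Lemma}\label{lemma:top}
Let $X$ be a model for $\uE G$, write $C_*=C_*(X)$, and suppose that $\Fcd G=n<\infty$. Then $\partial C_{n+1}$ is a direct summand of $C_n$. If $n\ge1$ then $\FH^n(G,C_n)\neq0$.
\end{Lemma}
\begin{proof}
Suppose that $\FH^{k+1}(G,\partial C_{k+1})=0$ for some $k\ge0$. Then the cocycle $\partial\colon C_{k+1}\to\partial C_{k+1}$ is a coboundary, which means that $\partial C_{k+1}$ is a retract of $C_k$. Hence
\begin{equation}\label{eq:truncation}
0\longrightarrow C_k/\partial C_{k+1}\longrightarrow C_{k-1}\longrightarrow\cdots\longrightarrow C_0\longrightarrow R\longrightarrow0
\end{equation}
is an $\FF$-split $\FF$-projective resolution, and $\Fcd G\le k$.

Taking $k=n$ proves the first assertion. Taking $k=n-1$ shows that $\FH^n(G,\partial C_n)$ cannot vanish. The second assertion follows because $\partial C_n\cong C_n/\partial C_{n+1}$ is a summand of $C_n$.
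\end{proof}

\subsection{Gorenstein Cohomological Dimension}\label{subsection:Gorenstein}

The \emph{Gorenstein projective} modules are the cokernels of the differentials in exact complexes $T_*$ of projectives such that $\Hom_{RG}(T_*,P)$ is exact for every projective $P$. The least length of a resolution of $M$ by such modules is denoted $\Gpd M$, so $\Gcd G=\Gpd R$. We quote two results of Holm, valid over any ring.

\begin{Theorem}[{\cite[Theorems 2.5 and 2.20]{Holm}}]\label{thm:Holm}
Direct sums and direct summands of Gorenstein projective modules are Gorenstein projective. If $\Gpd M<\infty$ and $d\ge0$, then $\Gpd M\le d$ if and only if $\Ext^i(M,P)=0$ for all $i>d$ and all projective $P$.
\end{Theorem}

\begin{Lemma}\label{lemma:Gcd}
Suppose that $\Fcd G<\infty$. Then $\Gcd G\le\Fcd G$, and $\Gcd G$ is the least $d\ge0$ such that $H^i(G,F)=0$ for all $i>d$ and all free $RG$-modules $F$.
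\end{Lemma}
\begin{proof}
Let $H\le G$ be finite and let $T_*$ be a complete resolution of $\ZZ$ over $\ZZ H$. Since $T_*$ splits over $\ZZ$, the complex of projectives $RG\otimes_{\ZZ H}T_*$ is exact. It stays exact under $\Hom_{RG}(-,P)$ for projective $P$, because $P$ is Tate acyclic. So $R[G/H]$ is Gorenstein projective. By Theorem \ref{thm:Holm}, the sequence \eqref{eq:truncation} with $k=\Fcd G$ is a Gorenstein projective resolution. This proves the inequality, and the rest follows from the second part of Theorem \ref{thm:Holm}.
\end{proof}

\begin{Lemma}\label{lemma:subgroups}
Suppose that $\Fcd G<\infty$. If $N\le G$ and $F$ is a free $RN$-module, then $H^i(N,F)=0$ for all $i>\Gcd G$.
\end{Lemma}
\begin{proof}
The module $V_0=\Coind_N^G F$ is Tate acyclic, by the double coset formula and Shapiro's lemma. Choose exact sequences $0\to V_{k+1}\to F_k\to V_k\to0$ with $F_k$ free over $RG$. Then every $V_k$ is Tate acyclic. For $i>\Gcd G$, Lemmas \ref{lemma:Gcd} and \ref{lemma:model} give
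\[ H^i(N,F)\cong H^i(G,V_0)\cong H^{i+k}(G,V_k)\cong\FH^{i+k}(G,V_k), \]
and the last group vanishes for large $k$.
\end{proof}

\section{A Counterexample}\label{section:counterexample}

In this section $p$ is a prime which is not invertible in $R$.

\subsection{Construction}

Let $Q$ be the Pr\"ufer $p$-group, written multiplicatively. Its finite subgroups form a chain $1=Q_0<Q_1<\cdots$ with union $Q$, where $Q_i$ is cyclic of order $p^i$. For each $i\ge0$ choose a generator $q_i$ of $Q_{i+1}$, and put
\[ \nu_i=1+q_i+\cdots+q_i^{p-1}\in RQ. \]

\subsubsection*{The tree $T$}
For each $i\ge0$ take one $Q$-orbit of vertices, represented by $v_i$, and one $Q$-orbit of edges, represented by an edge $t_i$ from $v_i$ to $v_{i+1}$. Both $v_i$ and $t_i$ have stabiliser $Q_i$. In the resulting graph $T$, exactly one edge leads upwards from each vertex, and any two upward paths eventually merge. So $T$ is a tree. The same applies to $T^{Q_i}$, which is the part of $T$ at levels $\ge i$. Thus $T$ is a model for $\uE Q$.

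\subsubsection*{The complex $L$}
For each $i\ge0$ attach to $T$ three further orbits of cells, each with stabiliser $Q_i$. They are represented by a loop $c_i$ at $v_i$, a loop $a_i$ at $v_{i+1}$, and a polygon $e_i$ attached along the closed edge path
\[ c_i\cdot t_i\cdot c_{i+1}^{-1}\cdot a_i\cdot(q_ia_i)\cdots(q_i^{p-1}a_i)\cdot t_i^{-1}. \]
Since $Q$ is abelian, $Q_i$ fixes this path pointwise. We therefore obtain a countable proper $2$-dimensional $Q$-CW-complex $L$, in which
\begin{equation}\label{eq:boundary}
\partial e_i=c_i-c_{i+1}+\nu_ia_i.
\end{equation}

\subsubsection*{The group $G$}
The second barycentric subdivision of $L$ is a simplicial complex, so the third is a flag complex. Give $L$ this flag triangulation. Let $W$ be the associated right-angled Coxeter group: it has a generator $s$ for each vertex, with relations $s^2=1$, and $ss'=s's$ whenever $s$ and $s'$ are adjacent. The group $Q$ acts on $W$ by permuting the generators, and we set
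\[ G=W\rtimes Q. \]

\subsubsection*{The complex $X$}
If $\sigma$ is a simplex of $L$, or is empty, let $W_\sigma$ be the finite subgroup of $W$ generated by the vertices of $\sigma$. The \emph{Davis complex} $\Sigma$ is the order complex of the poset of cosets $wW_\sigma$; see \cite{Davis}. The group $G$ acts on $\Sigma$, with $W$ acting by left multiplication and $Q$ by conjugation.

Let $\Sigma_0$ be the subcomplex spanned by the cosets with $\sigma\neq\emptyset$. It has dimension $2$. It is proper, because the stabiliser of $wW_\sigma$ is conjugate to $W_\sigma\rtimes Q_\sigma$, where $Q_\sigma$ is the finite stabiliser of $\sigma$ in $Q$. The remaining vertices $wW_\emptyset$ form a single orbit $G/Q$, and no two of them are adjacent. The link of $W_\emptyset$ is spanned by the $W_\sigma$ with $\sigma\neq\emptyset$. This link is the barycentric subdivision of $L$, and we identify it with $L$. Thus
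\[ \Sigma=\Sigma_0\cup_{G\times_QL}\bigl(G\times_Q\operatorname{Cone}(L)\bigr). \]

To make the action proper we replace each cone point by a copy of $T$. Let $K$ be the mapping cylinder of a cellular $Q$-map $L\to T$, and define
\[ X=\Sigma_0\cup_{G\times_QL}\bigl(G\times_QK\bigr). \]
This is a proper $3$-dimensional $G$-CW-complex.

\subsection{Technical Results}

The difference between the two dimensions comes entirely from the following calculation.

\begin{Lemma}\label{lemma:L}\leavevmode
\begin{enumerate}
\item $H^2_Q(L,F)=0$ for every free $RQ$-module $F$.
\item $H^2_Q(L,Z)\neq0$ for $Z=\bigoplus_{j\ge0}R[Q/Q_j]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use the original cell structure on $L$. A $2$-cochain with values in a module $M$ is a sequence of elements $m_i\in M^{Q_i}$, and every $2$-cochain is a cocycle. By \eqref{eq:boundary}, it is a coboundary if and only if there are $x_i,y_i\in M^{Q_i}$ with
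\begin{equation}\label{eq:system}
m_i=x_i-x_{i+1}+\nu_iy_i\qquad\text{for all }i\ge0.
\end{equation}

(1) In a free module, every element fixed by $Q_{i+1}$ is a multiple of the norm element of $Q_{i+1}$. That element is $\nu_i$ times the norm element of $Q_i$, so $F^{Q_{i+1}}=\nu_iF^{Q_i}$. We can therefore solve \eqref{eq:system} by taking $x_i=m_i$ and choosing $y_i\in F^{Q_i}$ with $\nu_iy_i=m_{i+1}$.

(2) Let $\varepsilon_j\colon Z\to R/pR$ send an element to the sum of the coefficients of its $j$th component, reduced modulo $p$. This map is $Q$-invariant, so it vanishes on $\nu_iZ$ for every $i$. It also vanishes on $Z^{Q_{j+1}}$, because every $Q_{j+1}$-orbit in $Q/Q_j$ has $p$ elements.

Let $m_i$ be the trivial coset in the summand $R[Q/Q_i]$, and suppose that \eqref{eq:system} has a solution. Adding the equations for $0\le i\le j$ and applying $\varepsilon_j$ gives
\[ 1=\varepsilon_j(x_0)-\varepsilon_j(x_{j+1})=\varepsilon_j(x_0). \]
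This holds for every $j$, and $R/pR\neq0$. So all components of $x_0$ are non-zero, which is impossible in a direct sum.
\end{proof}

\begin{Lemma}\label{lemma:X}
The complex $X$ is a model for $\uE G$.
\end{Lemma}
\begin{proof}
We use a standard consequence of the CAT(0) geometry of Davis complexes \cite[Lemma 3.5]{LP}: if a finite group $A$ acts on a finite flag complex $J$ with right-angled Coxeter group $W_J$, then the Davis complex $\Sigma_J$ is a model for $\uE(W_J\rtimes A)$.

Let $H\le G$ be finite, with image $Q_i$ in $Q$. Consider the finite full $Q_i$-invariant subcomplexes $J$ of the flag complex $L$ for which $H\le W_J\rtimes Q_i$. They form a directed family with union $L$. So $\Sigma^H$ is the directed union of the contractible complexes $\Sigma_J^H$, and is contractible.

Now $\Sigma$ is obtained from $X$ by collapsing each of the disjoint trees $gT$, for $gQ\in G/Q$, to a point. Hence $\Sigma^H$ is obtained from $X^H$ by collapsing $(gT)^H$ for each tree $gT$ preserved by $H$. Each such $(gT)^H$ is contractible, since $T$ is a model for $\uE Q$. Therefore $X^H$ is contractible.
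\end{proof}

The next lemma compares $X$ with $L$. Its second part is a version of the sign argument in \cite[Lemma 3.8]{LP}.

\begin{Lemma}\label{lemma:compare}\leavevmode
\begin{enumerate}
\item For every $RG$-module $M$ there is a surjection $H^2_Q(L,M)\to H^3_G(X,M)$.
\item For every $RQ$-module $Z$ there are an $RG$-module $M$ and a surjection $H^3_G(X,M)\to H^2_Q(L,Z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The complex $K$ is $Q$-homotopy equivalent to the $1$-dimensional complex $T$. The long exact sequence of the pair $(K,L)$ therefore gives
\[ H^2_Q(L,-)\cong H^3_Q(K,L;-). \]

(1) The cells of $X$ outside $\Sigma_0$ are induced from the cells of $K$ outside $L$. So $H^3_Q(K,L;M)\cong H^3_G(X,\Sigma_0;M)$. This group surjects onto $H^3_G(X,M)$ because $\Sigma_0$ has dimension $2$.

(2) Let $M=Z\oplus Z$, with $Q$ acting diagonally and each generator $s$ of $W$ exchanging the two summands. This defines an $RG$-module. The map
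\[ \lambda\colon M\longrightarrow Z,\qquad\lambda(z,z')=z-z', \]
is a split surjection of $RQ$-modules, and it kills every element fixed by a generator $s$.

A cell of $L\subseteq\Sigma_0$ is a chain $W_{\sigma_0}<\cdots<W_{\sigma_k}$, and it is fixed by each vertex $s$ of $\sigma_0$. So for any $f\in C^*_G(X,M)$ the cochain $\lambda\circ f|_K$ vanishes on $L$. This gives a cochain map
\[ C^*_G(X,M)\longrightarrow C^*_Q(K,L;Z). \]
It is surjective in degree $3$, since $C^3_G(X,M)\cong C^3_Q(K,M)$ and $\lambda$ splits. Both complexes vanish above degree $3$, so the induced map on $H^3$ is surjective.
\end{proof}

\subsection{The Two Dimensions of \texorpdfstring{$G$}{G}}

\begin{Theorem}\label{thm:counterexample}
Suppose that the prime $p$ is not invertible in $R$. Then there is a countable group $G$, admitting a $3$-dimensional classifying space for proper actions, with
\[ \Gcd G=2\qquad\text{and}\qquad\Fcd G=3. \]
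\end{Theorem}
\begin{proof}
Take $G=W\rtimes Q$ as above. By Lemmas \ref{lemma:X} and \ref{lemma:model}, we have $\Fcd G\le3$ and $\FH^3(G,-)\cong H^3_G(X,-)$. This functor is non-zero by Lemmas \ref{lemma:L}(2) and \ref{lemma:compare}(2). Thus $\Fcd G=3$.

A free $RG$-module $F$ is free over $RQ$, so $H^3_G(X,F)=0$ by Lemmas \ref{lemma:L}(1) and \ref{lemma:compare}(1). By Lemma \ref{lemma:model}, $H^i(G,F)=0$ for all $i\ge3$. Lemma \ref{lemma:Gcd} now gives $\Gcd G\le2$.

Finally, the flag complex $L$ is the barycentric subdivision of a simplicial complex in which some edge lies in two triangles. The ends of that edge and the barycentres of the two triangles span a $4$-cycle without diagonals. So $W$ contains $D_\infty\times D_\infty$, and hence a subgroup $N\cong\ZZ^2$. Since $H^2(N,RN)\cong R$, Lemma \ref{lemma:subgroups} gives $\Gcd G\ge2$.
\end{proof}

\begin{Remark}\label{remark:gap}
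The proof of \eqref{eq:claim} in \cite{SJG} rests on the commutative diagram of \cite[Proposition 3.9]{SJG}. To build it, the comparison theorem for strong complete resolutions is invoked to obtain a map from a strong complete resolution $T'_*$ to an $\FF$-complete resolution $T_*$. That argument needs $\Hom_{RG}(T'_*,T_i)$ to be exact. Exactness is guaranteed when $T_i$ is projective, but here $T_i$ is only $\FF$-projective.

The proposition fails even for $G=\ZZ\times C_2$ and $R=\mathbb{F}_2$. As $\Fcd G$ is finite, the complete $\FF$-cohomology vanishes. The diagram would then force the composite
\[ \FH^1(G,R)\longrightarrow H^1(G,R)\longrightarrow\widehat H^1(G,R) \]
to be zero. Write $H^*(G,R)=R[x,u]/(x^2)$, where $x$ and $u$ are the degree one classes inflated from $\ZZ$ and $C_2$. Using the real line as a model for $\uE G$ shows that $x$ comes from $\FH^1(G,R)$. The map to Farrell cohomology is multiplicative, and is an isomorphism above degree $\vcd G=1$ \cite[\S X.3]{Brown}. It does not kill $xu$, so it does not kill $x$.
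\end{Remark}

\section{Groups with Bounded \texorpdfstring{$p$}{p}-Torsion}\label{section:bounded}

The module $Z$ of Lemma \ref{lemma:L} is a permutation module whose stabilisers contain arbitrarily long chains of subgroups. The next proposition shows that this feature is essential.

\begin{Prop}\label{prop:vanishing}
Suppose that $\Gcd G<\Fcd G=n<\infty$, and let $m\ge0$. Let $Y$ be a proper $G$-set in which the order of every stabiliser has fewer than $m$ prime factors, counted with multiplicity. Then $\FH^n(G,RY)=0$.
\end{Prop}
\begin{proof}
We use induction on $m$. If $m=0$ then $Y$ is empty, so assume $m\ge1$. Let $X$ be a model for $\uE G$, write $C_*=C_*(X)$, and let $f\colon C_n\to RY$ be a cocycle.

\emph{Step 1. After subtracting a coboundary, we may assume that the coefficient of $y$ in $f(x)$ is zero whenever $G_y\le G_x$.}

Let $H$ be a finite subgroup with normaliser $N$, and put $Y_H=\{y\in Y:G_y=H\}$. Restricting $f$ to $X^H$ and projecting onto $RY_H$ gives a cocycle $f_H\in C^n_N(X^H,RY_H)$. Since $N/H$ acts freely on $Y_H$, we have $RY_H\cong F^H$ for some free $RN$-module $F$. Moreover $X^H$ is a model for $\uE N$ on which $H$ acts trivially. So Lemmas \ref{lemma:model} and \ref{lemma:subgroups} give
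\[ H^n_N(X^H,RY_H)\cong H^n_N(X^H,F)\cong H^n(N,F)=0. \]
Thus $f_H=u_H\partial$ for some $u_H\in C^{n-1}_N(X^H,RY_H)$.

Choose $u_H$ for one $H$ in each conjugacy class, and define the others by $u_{gHg^{-1}}(gx)=gu_H(x)$. This is well defined because $u_H$ is $N$-equivariant. The finite sums
\[ u(x)=\sum_{H\le G_x}u_H(x) \]
define a $G$-map $u\colon C_{n-1}\to RY$ whose $RY_H$-component on $X^H$ is $u_H$. So for every $H$ the $RY_H$-component of $f-u\partial$ vanishes on $X^H$, as required.

\emph{Step 2. A cocycle $f$ with this property is a coboundary.}

Let $Y'=\coprod_y\coprod_{H\lneq G_y}G/H$, where $y$ runs over orbit representatives of $Y$. Define $\varphi\colon RY'\to RY$ by $gH\mapsto gy$. For every $y\in Y$ and every proper subgroup of $G_y$, some point of $Y'$ above $y$ has that subgroup as its stabiliser.

Let $x$ be an $n$-cell. Since $f(x)$ is fixed by $G_x$, it is a linear combination of sums over orbits $G_xy$. By Step 1, only orbits with $G_x\cap G_y\neq G_y$ occur. For such a $y$, choose $y'\in Y'$ above $y$ with stabiliser $G_x\cap G_y$. Then $\varphi$ maps $G_xy'$ bijectively onto $G_xy$. It follows that $f(x)\in\varphi\bigl((RY')^{G_x}\bigr)$. Choosing a lift for one cell in each orbit gives a $G$-map $f'\colon C_n\to RY'$ with $f=\varphi f'$.

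By Lemma \ref{lemma:top} there is an idempotent endomorphism $\pi$ of $C_n$ with kernel $\partial C_{n+1}$. Then $f'\pi$ is a cocycle, so it is a coboundary by the inductive hypothesis applied to $Y'$. Hence $f=f\pi=\varphi f'\pi$ is a coboundary too.
\end{proof}

\begin{Theorem}\label{thm:bounded}
Suppose there is an integer $m\ge1$ such that $G$ has no subgroup of order $p^m$ for any prime $p$ which is not invertible in $R$. If $\Fcd G<\infty$ then $\Fcd G=\Gcd G$.
\end{Theorem}
\begin{proof}
Given a finite subgroup $H\le G$, let $P$ range over the trivial subgroup and the Sylow $p$-subgroups of $H$ for primes $p$ not invertible in $R$. No maximal ideal of $R$ contains all the indices $[H:P]$, so we may write $1=\sum_Pr_P[H:P]$ with $r_P\in R$. The natural map $\bigoplus_PR[G/P]\to R[G/H]$ is then split by
\[ gH\longmapsto\sum_Pr_P\sum_{hP\in H/P}ghP. \]
Consequently every permutation module with finite stabilisers is a summand of some $RY$, with $Y$ as in Proposition \ref{prop:vanishing}.

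Put $n=\Fcd G$, so that $\Gcd G\le n$ by Lemma \ref{lemma:Gcd}, and let $X$ be a model for $\uE G$. If $\Gcd G<n$, then Proposition \ref{prop:vanishing} gives $\FH^n(G,C_n(X))=0$. This contradicts Lemma \ref{lemma:top}.
\end{proof}

\begin{Cor}\label{cor:rings}
The implication \eqref{eq:claim} holds for all groups $G$ if and only if $R$ contains $\QQ$.
\end{Cor}
\begin{proof}
If every prime is invertible in $R$, the torsion hypothesis of Theorem \ref{thm:bounded} is vacuous. Otherwise Theorem \ref{thm:counterexample} applies.
\end{proof}

\begin{Example}
In \cite[\S4]{DMP}, the implication \eqref{eq:claim} is applied to groups with a cocompact contractible proper $G$-CW-complex. By Smith theory, every finite $p$-subgroup of such a group fixes a point. The orders of these subgroups are therefore bounded, and Theorem \ref{thm:bounded} justifies that use of \eqref{eq:claim}.
\end{Example}

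\begin{Remark}
In \cite[Corollary 4.2]{SJG}, the implication \eqref{eq:claim} is used to deduce that $\Fcd G\le\Fcd N+\Fcd G/N$ whenever $N$ is normal in $G$ and $\Fcd G<\infty$. That deduction is unaffected when $G$ satisfies the hypothesis of Theorem \ref{thm:bounded}. We neither prove nor disprove the inequality in general.
\end{Remark}

\begin{Question}
Is there a group $G$ with $\Gcd G+1<\Fcd G<\infty$?
\end{Question}

\end{document}
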